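\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\capp}{\mathrm{cap}}
\newcommand{\Jac}{\mathrm{Jac}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\krad}{\kappa_{\rm rad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{The threshold for existence of Ginzburg-Landau minimizers with
prescribed degrees: attainment and dependence on the capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a smooth annular domain, and let $\J$ be the class of maps
with modulus $1$ and degree $1$ on both components of $\partial A$.
Berlyand, Golovaty and Rybalko showed that, if $\capp(A)<\pi$, the
Ginzburg-Landau energy $E_\kappa$ has a minimizer in $\J$ below a finite
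threshold $\kappa_1$ and has none above it.

We settle the remaining case $\kappa=\kappa_1$: a minimizer exists
\emph{if and only if} $\kappa\le\kappa_1$, and minimizers stay compact up
to the threshold. The domain may have any finite number of additional
holes. We then find the asymptotics of $\kappa_1$, with exact constants,
when the capacity tends to $\pi$ and when the hole shrinks to a point. For
circular annuli whose capacity is small or close to $\pi$ we identify
$\kappa_1$ exactly. Finally, we show that if $\capp(A)<\pi$, then above
one value of $\kappa$ no nonzero pair of degrees admits a minimizer.
\end{abstract}

\section{Introduction}
This paper describes the whole set of parameters for which the
Ginzburg-Landau functional has a minimizer with degree one on two boundary
components. When the $H^1$-capacity is less than $\pi$, we prove that this
set contains its right endpoint, and we study where that endpoint lies.

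\subsection{Mathematical formulation}
Let $A=\Omega\setminus(\bar\omega_1\cup\dots\cup\bar\omega_N)$, $N\ge1$.
Here $\Omega$ and the $\omega_i$ are smooth, bounded, simply connected
planar domains, and the $\bar\omega_i\subset\Omega$ are disjoint. The
curves $\Gamma_0=\partial\Omega$ and $\Gamma_i=\partial\omega_i$ are
oriented counterclockwise. For $\kappa>0$ put
\[
E_\kappa[u]=D[u]+\frac{\kappa^2}{4}\int_A(1-|u|^2)^2dx,\qquad
D[u]=\frac12\int_A|\nabla u|^2dx .
\]
Given $d=(d_0,\dots,d_N)\in\mathbb Z^{N+1}$, let $|d|=\sum|d_i|$ and
\[
\J_d=\{u\in H^1(A;\mathbb C):\ |u|=1\text{ on }\partial A,\
\deg(u,\Gamma_i)=d_i\text{ for all }i\}.
\]
We are mainly concerned with
\begin{equation}\label{problem}
m_\kappa=\inf\{E_\kappa[u]:u\in\J\},\qquad \J=\J_{(1,1,0,\dots,0)}.
\end{equation}
Minimizers model a persistent current that circulates around $\omega_1$
in a superconductor with no applied field. They solve
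$-\Delta u=\kappa^2(1-|u|^2)u$ in $A$. The capacity relevant to
\eqref{problem} is
\begin{equation}\label{capacity}
\capp(A)=\min\Big\{\int_A|\nabla v|^2:\ v|_{\Gamma_0}=0,\
v|_{\Gamma_1}=1,\ v|_{\Gamma_i}\text{ is constant for }i\ge2\Big\}.
\end{equation}

When $N=1$ we call $A$ annular. In that case there is a conformal map $F$
from the cylinder
\[
Z_L=\{r+i\theta:\ |r|<L,\ \theta\in\mathbb R/2\pi\mathbb Z\},\qquad
L=\pi/\capp(A),
\]
onto $A$ that sends $\{r=L\}$ to $\Gamma_0$. In these coordinates $D$ keeps
its form, and $dx=w\,dr\,d\theta$ with the conformal factor $w=|F'|^2$.

\subsection{Existing results}
The Dirichlet problem for $E_\kappa$ was analyzed in \cite{BBH}. Problem
\eqref{problem} is of a different nature, because degrees can be lost
under weak convergence. Berlyand and Voss \cite{BV} used two vortices
close to the boundary to obtain $m_\kappa\le2\pi$. In particular, the
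radial solution in a wide circular annulus is not a minimizer for large
$\kappa$. Golovaty and Berlyand \cite{GB} proved that it is the only
minimizer, up to a phase, in a sufficiently narrow one.

The role of the capacity was discovered by Berlyand and Mironescu
\cite{BM03,BM06}, who also considered additional holes of degree zero.
They conjectured that the threshold in the next theorem is finite, and
this was proved by Berlyand, Golovaty and Rybalko.

\begin{thm}[\cite{BM06,BGR}]\label{old}
Let $A$ be annular. If $\capp(A)\ge\pi$, then $m_\kappa$ is attained for
every $\kappa$. Otherwise there is $\kappa_1\in(0,\infty)$ such that
$m_\kappa$ is attained when $\kappa<\kappa_1$ and not when
$\kappa>\kappa_1$.
\end{thm}

The proof in \cite{BGR} compares $E_\kappa$ with a quadratic functional as
$\kappa\to\infty$ and then separates variables. The method was developed
by Misiats \cite{Mis} for the local minimization problems of \cite{BR},
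and by Dos Santos and Rodiac \cite{DSR} for unequal degrees in narrow
annuli. Mironescu \cite{Mir} used it to exclude minimizers with positive
degrees $(p,q)$ for large $\kappa$ when the capacity is below a constant
depending on $\min(p,q)$; see the account in \cite{DSR}.

An argument based on the limit $\kappa\to\infty$ does not decide what
happens at $\kappa_1$, nor does it locate $\kappa_1$. To our knowledge both
questions have remained open. The recent proofs that the radial vortex is
minimizing in a disk \cite{CLWY,IN} concern fixed boundary data, for which
no degree can be lost.

\subsection{Main results and outline of the proof}
For any $N\ge1$ define
$\kappa_1=\sup(\{0\}\cup\{\kappa>0:m_\kappa<2\pi\})$.

\begin{thm}\label{main}
Let $N\ge1$ and $0<\kappa<\infty$. The infimum $m_\kappa$ is attained if
and only if $\kappa\le\kappa_1$. The threshold $\kappa_1$ is finite if and
only if $\capp(A)<\pi$, and it is positive if $N=1$.

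If $0<\kappa_1<\infty$, then every sequence of minimizers with
$\kappa\uparrow\kappa_1$ has a subsequence that converges strongly in
$H^1$ to a minimizer of $E_{\kappa_1}$ in $\J$. Moreover, the function
$\kappa\mapsto m_\kappa$ has a corner at $\kappa_1$.
\end{thm}

Thus the vortices of minimizers do not escape to the boundary as
$\kappa\uparrow\kappa_1$, and existence is lost by a jump. In other words,
the optimal inequality
\[
2\pi-\frac12\int_A|\nabla u|^2\le\frac{\kappa_1^2}{4}\int_A(1-|u|^2)^2,
\qquad u\in\J,
\]
has an extremal. We use the extremals to compute $\kappa_1$ at both ends
of the range $0<\capp(A)<\pi$.

\begin{thm}\label{asym}
Let $A_j$ be annular domains with $\capp(A_j)<\pi$.

{\rm(a)} Suppose that $\capp(A_j)\to\pi$ and that the conformal factors
satisfy $w_j+w_j^{-1}+|\nabla w_j|\le C$. If $v_j$ is the minimizer in
\eqref{capacity}, then
\[
\kappa_1(A_j)^2=\frac{2+o(1)}{\pi-\capp(A_j)}\int_{A_j}|\nabla v_j|^4dx .
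\]

{\rm(b)} Suppose that $\Omega$ is fixed and that the hole of $A_j$ shrinks
to a point $x_0\in\Omega$. Let $G$ map $\Omega$ conformally onto the unit
disk, with $G(x_0)=0$. Then
\[
\kappa_1(A_j)^2\,\ee^{2\pi/\capp(A_j)}\to\frac{16\pi}{\inf_{|a|<1}\Phi(a)},
\qquad \Phi(a)=\int_\Omega\frac{(1-|G|^2)^2}{|1-\bar aG|^4}\,dx .
\]
\end{thm}

For the circular annulus $\{\ee^{-2L}<|x|<1\}$ we have $w=\ee^{2(r-L)}$.
The least energy of a radial map $f(r)\ee^{i\theta}$ is $\pi e_\kappa$,
where
\begin{equation}\label{radial}
e_\kappa=\min_{f(\pm L)=1}\int_{-L}^L
\Big(f'^2+f^2+\frac{\kappa^2}{2}w(1-f^2)^2\Big)dr .
\end{equation}
The minimizer $f$ satisfies $0<f\le1$ and $-f''+f=\kappa^2w(1-f^2)f$. It
is unique by convexity in $f^2$. The function $e_\kappa$ increases strictly
and continuously from $2\tanh L$ to $2L$. For $L>1$ the equation
$e_\kappa=2$ therefore has a single root $\krad$.

\begin{thm}\label{round}
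There are absolute constants $C$ and $1<L_0<L_1$ with the following
properties. For $A=\{\ee^{-2L}<|x|<1\}$, $L>1$, we have
$\krad\le\kappa_1\le C\krad$, and
\[
\kappa_1=\krad\qquad\text{if }L\le L_0\text{ or }L\ge L_1 .
\]
In both of these ranges the minimizers at $\kappa=\kappa_1$ are the maps
$\gamma f(r)\ee^{i\theta}$, $|\gamma|=1$. For $L\ge L_1$ this description
holds for every $\kappa\le\kappa_1$.
\end{thm}

For these annuli Theorem \ref{asym} gives
$\kappa_1^2\sim(\ee^4-1)/(8(L-1))$ as $L\downarrow1$ and
$\kappa_1^2\sim48\,\ee^{-2L}$ as $L\to\infty$. We expect that
$\kappa_1=\krad$ also for $L_0<L<L_1$, but we have not proved it.

Our last result concerns all degrees at once. Let $I(d)$ be the minimum of
$D$ over the $S^1$-valued maps in $\J_d$, with $I(d)=\infty$ if there are
none. We call $d$ \emph{supercritical} if
\[
I(d')+\pi|d-d'|>\pi|d|\qquad\text{for all }d'\ne0 .
\]

\begin{thm}\label{all}
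Let $N\ge1$. There is $\kappa_*<\infty$, depending only on $A$, such that
for every $\kappa\ge\kappa_*$ and every supercritical $d\ne0$ the infimum
of $E_\kappa$ over $\J_d$ equals $\pi|d|$ and is not attained. If $A$ is
annular and $\capp(A)<\pi$, this applies to every $d\ne0$.
\end{thm}

By Theorem \ref{old}, the constant $\pi$ in the last assertion is optimal.

As in \cite{BGR}, we expand in Fourier series, but we work at fixed
$\kappa$ and near one boundary curve at a time. Let $g_0$ be the mean of
$u$ on that curve and let $y=1-|g_0|^2$. A vortex escaping to the curve
can bring the Dirichlet energy below $\pi$ by at most $Cy^2$. We show in
Section \ref{smain} that it then pays at least $c\kappa^2y^2\log(1/y)$ in
potential energy. The logarithm appears because the Poisson kernel just
fails to be square integrable. This estimate yields Theorems \ref{main}
and \ref{all}. Theorems \ref{asym} and \ref{round} are proved in Sections
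\ref{sasym} and \ref{sround}, and a computation for the radial profile is
left to the Appendix.

\section{Preliminary results}
We use three known facts. The first is usually called the Price Lemma.

\begin{prop}[\cite{BM06}; see \cite{DS} for $N\ge2$]\label{price}
If $u_j\in\J_d$ and $u_j\rightharpoonup u$ in $H^1$, then $u\in\J_{d'}$
for some $d'$, and $\liminf D[u_j]\ge D[u]+\pi|d-d'|$.
\end{prop}

\begin{prop}[\cite{BV,DS}]\label{upper}
For all $d$ and $\kappa$ we have $\inf_{\J_d}E_\kappa\le\pi|d|$.
\end{prop}

\begin{prop}[{\cite[Theorem I.1]{BBH}}]\label{circle}
The number $I(d)$ is finite exactly when $d_0=d_1+\dots+d_N$. It is then
attained and equals $\frac12\int_A|\nabla h|^2$, where $h$ is harmonic, is
constant on each $\Gamma_i$, and has flux $2\pi d_i$ out of $\omega_i$.
\end{prop}

For $d=(k,k,0,\dots,0)$ the function $h$ is an affine function of the
minimizer in \eqref{capacity}. Hence
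\begin{equation}\label{Icap}
I(k,k,0,\dots,0)=2\pi^2k^2/\capp(A).
\end{equation}

We write $a\times b=\im(\bar ab)$ and denote the mean over $\theta$ by
$\langle\cdot\rangle$. Recall that $|\nabla u|^2\ge2|\Jac u|$ and that
$\int_A\Jac u=\pi(d_0-d_1-\dots-d_N)$ on $\J_d$. Recall also (see
\cite{BN}) that
\begin{equation}\label{degree}
\deg g=\sum_{n\in\mathbb Z}n|g_n|^2\qquad\text{for }
g=\sum g_n\ee^{in\theta}\in H^{1/2}(S^1;S^1).
\end{equation}
On a cylinder we expand $u=\sum u_n(r)\ee^{in\theta}$, so that
\[
D[u]=\pi\sum_n\|u_n\|_n^2,\qquad
\|\phi\|_n^2=\int(|\phi'|^2+n^2|\phi|^2)\,dr .
\]

Projecting the values of $u$ onto the unit disk preserves $\J_d$, and it
strictly lowers $E_\kappa$ unless $|u|\le1$. \emph{We therefore assume
throughout that $|u|\le1$.} Note also that a minimizer of \eqref{problem}
cannot be $S^1$-valued. Such a minimizer would be harmonic, and
$0=\Delta|u|^2=2|\nabla u|^2$ would make it constant.

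\section{Proof of Theorems \ref{main} and \ref{all}}\label{smain}

\subsection{Fourier coefficients of the boundary data}
For $g\in H^{1/2}(S^1;S^1)$ and $n\ge1$ we set
\[
x_n=|g_n|,\qquad z_n=|g_{-n}|,\qquad
y=1-|g_0|^2=\sum_{n\ge1}(x_n^2+z_n^2).
\]
Observe that $y>0$ if $\deg g\ne0$. For bounded holomorphic functions the
following is the classical bound $|g_n|\le1-|g_0|^2$, and we adapt its
proof by Toeplitz matrices.

\begin{prop}\label{schwarz}
For every $n\ge1$ we have $x_n\le y+(1-y)z_n$.
\end{prop}

\begin{proof}
Multiplication by $g$ is an isometry of $L^2(S^1)$. Its compression to the
span of $1$ and $\ee^{in\theta}$ is thus a contraction, with matrix
$M=\left(\begin{smallmatrix}g_0&g_{-n}\\ g_n&g_0\end{smallmatrix}\right)$.
With $s=1-y$ we obtain
\[
0\le\det(\mathrm{Id}-M^*M)\le1-2s-x_n^2-z_n^2+(s+x_nz_n)^2
=(y-x_nz_n)^2-(x_n-z_n)^2 .
\]
Since $x_nz_n\le y$, it follows that $x_n-z_n\le y-x_nz_n$. Therefore
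$x_n\le(y+z_n)/(1+z_n)\le y+sz_n$.
\end{proof}

\subsection{Energy estimate in a collar}

\begin{prop}\label{collar}
Let $Q=(0,\ell)\times\mathbb R/2\pi\mathbb Z$ and $u\in H^1(Q)$,
$|u|\le1$. Suppose that $g=u(0,\cdot)$ is $S^1$-valued and has degree $k$.

{\rm(i)} There is a constant $C_\ell$, which tends to $0$ as
$\ell\to\infty$, such that
\[
D[u]\ge\pi|k|+\pi\int_0^\ell|u_0'|^2dr-C_\ell\,y^2 .
\]

{\rm(ii)} There are $c,y_0>0$, depending only on $\ell$, such that if
$k\ne0$, $y\le y_0$ and $D[u]\le\pi|k|+y^2$, then
\[
\int_Q(1-|u|^2)^2\ge c\,y^2\Big(1+\frac1{|k|}\log\frac1y\Big).
\]
\end{prop}

\begin{proof}
After a reflection in $\theta$ and a rotation of the target, we may assume
that $k\ge0$ and $g_0\ge0$. All constants depend only on $\ell$.

Put $\tau_n=\tanh n\ell$. For $n\ge1$ we have
$\|\phi\|_n^2\ge n\tau_n|\phi(0)|^2$. By Proposition \ref{schwarz},
$x_n^2\le(1+\tau_n)z_n^2+(1+\tau_n^{-1})y^2$. Together with \eqref{degree}
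this gives
\begin{align}
\frac{D[u]}\pi-k-\|u_0\|_0^2
&\ge\sum_{n\ge1}n\big((1+\tau_n)z_n^2-(1-\tau_n)x_n^2\big)\notag\\
&\ge\sum_{n\ge1}n\tau_nz_n^2-y^2\sum_{n\ge1}\frac{n(1-\tau_n^2)}{\tau_n}.
\label{first}
\end{align}
This proves (i). We prove (ii) in four steps, decreasing $y_0$ when
necessary.

\medskip\noindent\emph{Step 1: approximation by the positive modes.}
By \eqref{first} and Proposition \ref{schwarz},
\begin{equation}\label{coeff}
\sum nz_n^2\le Cy^2,\qquad \sup_nx_n\le Cy .
\end{equation}
Write $u=g_0+H+R$ with $H=\sum_{n\ge1}g_n\ee^{-nr+in\theta}$. Then
$R_n(0)=0$ for $n\ge0$, and so $n|R_n(\ell)|^2\le\|R_n\|_n^2$. For
$n\ge1$, integration by parts yields
\begin{align*}
\|u_n\|_n^2&=n(1-\ee^{-2n\ell})x_n^2+\|R_n\|_n^2
-2n\ee^{-n\ell}\re\big(\bar g_nR_n(\ell)\big)\\
&\ge nx_n^2+\tfrac12\|R_n\|_n^2-3n\ee^{-2n\ell}x_n^2 .
\end{align*}
For $n\le0$ we have $\|u_n\|_n=\|R_n\|_n$. We sum over $n$ and use
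$\sum nx_n^2\ge k$ and \eqref{coeff}. The result is
$\sum\|R_n\|_n^2\le Cy^2$. Since $R_0(0)=0$, we conclude that
\begin{equation}\label{rem}
\|R\|_{H^1(Q)}\le Cy .
\end{equation}

\noindent\emph{Step 2: a bound independent of $k$.}
Estimates \eqref{coeff} and \eqref{rem} imply that
$|R_0(r)|\le Cy\sqrt r$, $\langle|R|^2\rangle\le Cy^2$ and
$\langle|H|^2\rangle\le Cy^2/r$. Hence
\[
\langle1-|u|^2\rangle=y-2g_0\re R_0-\langle|H+R|^2\rangle
\ge y-Cy\sqrt r-Cy^2/r .
\]
If we choose first $\eta$ and then $y_0$ small, the right side is at least
$y/2$ for $\eta<r<2\eta$. Thus
\begin{equation}\label{plain}
\|1-|u|^2\|_{L^2(Q)}\ge cy .
\end{equation}

\noindent\emph{Step 3: comparison with a positive harmonic function.}
Let $H_-=\sum_{n\ge1}g_{-n}\ee^{-nr-in\theta}$. The function
$X=1-g_0-\re(H+H_-)$ is the Poisson extension of $1-\re g\ge0$, and
\[
1-|g_0+H|^2=2g_0X+(1-g_0)^2+2g_0\re H_--|H|^2 .
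\]
Each of the last three terms is $O(y)$ in $L^2(Q)$. For $H_-$ this follows
from \eqref{coeff}. For $|H|^2$ it is Carleman's inequality, that is, by
Cauchy-Schwarz,
\[
\int_Q|H|^4\le\sum_{n\ge2}\frac\pi n\Big|\sum_{l=1}^{n-1}g_lg_{n-l}\Big|^2
\le\pi\Big(\sum x_l^2\Big)^2\le\pi y^2 .
\]
Moreover, $\big||u|^2-|g_0+H|^2\big|\le2|R|+|R|^2$. By \eqref{rem} and the
Sobolev inequality we get
\begin{equation}\label{compare}
\|1-|u|^2-2g_0X\|_{L^2(Q)}\le Cy .
\end{equation}

\noindent\emph{Step 4: the logarithm.}
For $n\ne0$ the Fourier coefficients of $X(0,\cdot)$ are
$\xi_n=-(g_n+\bar g_{-n})/2$. By \eqref{coeff}, for small $y$,
\[
\sum_{n\ne0}|\xi_n|^2\ge\frac y2-\sum x_nz_n\ge\frac y2-Cy^{3/2}\ge\frac y3,
\qquad
\sum|n||\xi_n|^2\le k+2\sum nz_n^2\le2k .
\]
Consequently
$S(r):=\langle X(r,\cdot)^2\rangle=\sum\ee^{-2|n|r}|\xi_n|^2\ge y/3-4kr$.
In particular, $S(r_0)\ge y/6$ at $r_0=y/(24k)$. On the other hand, the
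formula for the Poisson kernel gives
\[
S(r)\tanh r=\frac1{4\pi^2}\iint
\frac{\sinh^2r}{\sinh^2r+\sin^2\frac{\theta-\theta'}2}\,
X(0,\theta)X(0,\theta')\,d\theta\,d\theta' .
\]
Since $X\ge0$, this expression is nondecreasing in $r$. For $r\ge r_0$ we
deduce
\[
S(r)\ge\frac{\tanh r_0}{\tanh r}S(r_0)\ge\frac{r_0}{r}S(r_0)
\ge\frac{y^2}{144\,k\,r}.
\]
Integration over $(r_0,\ell)$ gives
$\|X\|_{L^2(Q)}^2\ge ck^{-1}y^2\log(1/y)$. Finally, \eqref{plain} and
\eqref{compare} imply that
$y+\|X\|_{L^2(Q)}\le C\|1-|u|^2\|_{L^2(Q)}$, and (ii) follows.
\end{proof}

The Riemann maps of $\Omega$ and of the exteriors of the $\omega_i$ extend
to diffeomorphisms up to the boundary. For a small $\ell$, which we now
fix, they identify disjoint collars $Q_i\subset A$ of the curves
$\Gamma_i$ with $Q$. The conformal factors are bounded below by a positive
constant.

Let $u\in\J_d$, and let $y$ be computed from its trace on $\Gamma_i$.
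Proposition \ref{collar} provides a constant $\Lambda$ such that
\begin{equation}\label{gap}
E_\kappa[u;Q_i]>\pi|d_i|\quad\text{if}\quad d_i\ne0,\quad y\le y_0,\quad
\kappa^2\Big(1+\frac1{|d_i|}\log\frac1y\Big)\ge\Lambda .
\end{equation}
Indeed, this is clear when $D[u;Q_i]>\pi|d_i|$. Otherwise (ii) applies,
and the potential energy exceeds the loss $C_\ell y^2$ in (i). The
constant $\Lambda$ depends only on $\ell$ and on the lower bound for the
conformal factor.

\subsection{Proof of Theorem \ref{main}: compactness at the level $2\pi$}

\begin{prop}\label{compact}
For every $\kappa>0$ the set $\{u\in\J:|u|\le1,\ E_\kappa[u]\le2\pi\}$ is
weakly sequentially compact in $H^1(A)$.
\end{prop}

\begin{proof}
The set is bounded. Let $u_j$ belong to it and
$u_j\rightharpoonup u\in\J_{d'}$. With $d=(1,1,0,\dots,0)$, Proposition
\ref{price} gives $E_\kappa[u]+\pi|d-d'|\le2\pi$.

Suppose that $|d-d'|=1$. Then $D[u]\ge|\int_A\Jac u|=\pi$, so the
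potential energy of $u$ vanishes. But $|u|=1$ implies $\Jac u=0$, a
contradiction.

Suppose that $|d-d'|=2$. Then $u$ is a constant of modulus one. The traces
of $u_j$ converge in $L^2(\partial A)$, so $y\to0$ on both $\Gamma_0$ and
$\Gamma_1$. By \eqref{gap}, each of $Q_0$ and $Q_1$ carries energy greater
than $\pi$ for large $j$. This is again a contradiction, and hence $d'=d$.
\end{proof}

The function $m_\kappa$ is nondecreasing and concave in $\kappa^2$, and so
it is continuous on $(0,\infty)$. By Proposition \ref{upper},
$m_\kappa=2\pi$ for all positive $\kappa\ge\kappa_1$.

If $\kappa<\kappa_1$, Proposition \ref{compact} applies to a minimizing
sequence, and $m_\kappa$ is attained.

Next let $0<\kappa_1<\infty$, and let $u_j$ be minimizers for parameters
$\kappa^{(j)}\uparrow\kappa_1$. Proposition \ref{compact}, with the
parameter $\kappa_1/2$, gives a subsequence with a weak limit $u\in\J$.
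Since
\[
2\pi=m_{\kappa_1}\le E_{\kappa_1}[u]\le\lim E_{\kappa^{(j)}}[u_j]=2\pi,
\]
the map $u$ is a minimizer at $\kappa_1$. The potential terms converge, so
$D[u_j]\to D[u]$ and the convergence is strong. As $u$ is not
$S^1$-valued, the bound
$m_\kappa\le2\pi-\frac14(\kappa_1^2-\kappa^2)\int_A(1-|u|^2)^2$ shows that
the left derivative of $m_\kappa$ at $\kappa_1$ is positive. The right
derivative is zero.

If $u$ were a minimizer for some $\kappa>\kappa_1$, then
$2\pi\le E_{\kappa'}[u]\le E_\kappa[u]=2\pi$ for
$\kappa_1<\kappa'<\kappa$. This forces $|u|=1$, which is impossible.

If $\capp(A)\ge\pi$, then by \eqref{Icap} some $S^1$-valued map in $\J$ has
energy at most $2\pi$. It is not a minimizer, so $m_\kappa<2\pi$ for all
$\kappa$. Conversely, let $\kappa_1=\infty$. By Proposition \ref{compact},
a sequence of minimizers with $\kappa\to\infty$ converges weakly to some
$u\in\J$. This map is $S^1$-valued and $D[u]\le2\pi$, whence
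$\capp(A)\ge\pi$.

Finally, for $N=1$ the map $\ee^{i\theta}\cosh r/\cosh L$ has Dirichlet
energy $2\pi\tanh L<2\pi$, so $\kappa_1>0$. \qed

\subsection{Proof of Theorem \ref{all}}
In view of Proposition \ref{upper}, it suffices to rule out sequences
$\kappa^{(j)}\to\infty$ and $u_j\in\J_{d^j}$, with $d^j\ne0$
supercritical, such that
\[
E_{\kappa^{(j)}}[u_j]\le\pi|d^j| .
\]
We pass to subsequences without changing notation.

For $0<\rho<\ell$, let $A_\rho$ be $A$ with the parts $\{r\le\rho\}$ of
all collars removed. Proposition \ref{collar}(i) gives
$E_{\kappa^{(j)}}[u_j;A_\rho]\le(N+1)C_\rho$. Thus $u_j\rightharpoonup u$
in $H^1_{\rm loc}(A)$, with $|u|=1$. Let $d'_i$ be the degree of $u$ on
the curve $\{r=\rho\}\subset Q_i$, which does not depend on $\rho$. The
integers $|d^j|-|d^j-d'|$ are bounded, and we may assume that they all
equal $k$.

By Fatou's lemma, for almost every $\rho$ a subsequence of $u_j$ is
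bounded in $H^1$ of the curves $\{r=\rho\}$. Along it,
$\oint u_j\times\partial_\tau u_j\to2\pi d_i'$ on the $i$th curve. Hence
\[
D[u_j;Q_i\cap\{r<\rho\}]\ge\Big|\int_{Q_i\cap\{r<\rho\}}\Jac u_j\Big|
=\pi|d^j_i-d'_i|+o(1).
\]
It follows that $D[u;A_\rho]\le\pi k$. Letting $\rho\to0$, we find that
$u\in\J_{d'}$ and $I(d')\le D[u]\le\pi|d^j|-\pi|d^j-d'|$. Since $d^j$ is
supercritical, $d'=0$ and $u$ is constant.

For some $i$, which we may take independent of $j$, we have $d_i^j\ne0$
and $E_{\kappa^{(j)}}[u_j;Q_i]\le\pi|d_i^j|$. By Proposition
\ref{collar}(i), the means $\langle u_j\rangle$ on this collar are bounded
in $H^1(0,\ell)$. They therefore converge uniformly to the constant $u$,
and so $y\to0$ on $\Gamma_i$. For large $j$ this contradicts \eqref{gap}.

If $N=1$ and $\capp(A)<\pi$, then \eqref{Icap} gives $I(d')>\pi|d'|$ for
all $d'\ne0$. Every $d$ is then supercritical. \qed

\section{Proof of Theorem \ref{asym}}\label{sasym}
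We work on the cylinders $Z_L$ and usually omit the index $j$.

\subsection{Capacity close to $\pi$}\label{scrit}

\begin{prop}\label{limit}
Let $L_j\to L\in[1,\infty)$, $w_j\ge c>0$ and $\kappa^{(j)}\to\infty$.
Suppose that maps $u_j\in\J$ on $Z_{L_j}$ satisfy
$E_{\kappa^{(j)}}[u_j]\le2\pi$. Then $L=1$, and
$\|u_j-\gamma_j\ee^{i\theta}\|_{H^1}\to0$ for some $\gamma_j\in S^1$.
\end{prop}

\begin{proof}
Rescale $r$ so that all maps are defined on $Z_L$. This changes $D$ by a
factor $1+o(1)$. Any weak limit $u$ is $S^1$-valued and has degrees
$(k,k)$, and Proposition \ref{price} gives $D[u]+2\pi|k-1|\le2\pi$. If
$k\ne1$, then $u$ is constant. This contradicts \eqref{gap}, applied to
the original maps in the two collars of width $1/2$. Hence $k=1$, and
$D[u]\ge2\pi L$ by Cauchy-Schwarz on each circle, with equality only for
$u=\gamma\ee^{i\theta}$. It follows that $L=1$, that $u$ has this form,
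and that the Dirichlet energies converge.
\end{proof}

We need one more inequality. Suppose that $1\le L\le2$, that $\psi$ is
close enough to a constant of modulus one in $H^1(Z_L)$, and that
$0\le\phi(r)\le1$. Then
\begin{equation}\label{current}
\Big|\int_{Z_L}\phi\;\psi\times\psi_\theta\Big|
\le\frac18\int_{Z_L}|\nabla\psi|^2+C\int_{Z_L}(1-|\psi|^2)^2 .
\end{equation}
To see this, rotate $\psi$ so that its mean $b$ over $Z_L$ is real and at
least $1/2$. The integral on the left equals
$2\int\phi\,\re\psi\;\partial_\theta\im\psi$, and
\[
2b\,\re\psi=(|\psi|^2-1)-|\psi-b|^2+1+b^2 .
\]
The constant $1+b^2$ contributes nothing. By the Sobolev-Poincar\'e
inequality, the left side of \eqref{current} is at most
$2(\|1-|\psi|^2\|_{L^2}+C\|\nabla\psi\|_{L^2}^2)\|\nabla\psi\|_{L^2}$.
This gives \eqref{current}, because $\|\nabla\psi\|_{L^2}$ is small.

We now prove (a). Let $W=\int_{Z_L}w^{-1}$ and
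$\chi=\min\{1,\kappa(L-|r|)\}$. The test map
$(1-\chi/(2\kappa^2w))\ee^{i\theta}$ gives
\begin{equation}\label{test}
m_\kappa\le2\pi L-\frac W{4\kappa^2}+O(\kappa^{-3})
\qquad\text{as }\kappa\to\infty,
\end{equation}
uniformly in $j$. For each fixed large $\kappa$ the right side is
eventually less than $2\pi$. Hence $\kappa_1\to\infty$.

Let $u=\ee^{i\theta}\psi$ be a minimizer at $\kappa_1$, which exists by
Theorem \ref{main}, and put $t=1-|\psi|^2$. Proposition \ref{limit} allows
us to use \eqref{current}. We obtain
\begin{align*}
2\pi&=2\pi L+\int_{Z_L}\Big(\frac12|\nabla\psi|^2+\psi\times\psi_\theta
-\frac t2+\frac{\kappa_1^2}4wt^2\Big)\\
&\ge2\pi L+\int_{Z_L}\Big(\frac{\kappa_1^2w-4C}4t^2-\frac t2\Big)
\ge2\pi L-\frac W{4\kappa_1^2}-O(\kappa_1^{-4}).
\end{align*}
Combined with \eqref{test} at $\kappa=\kappa_1$, this shows that
$\kappa_1^2\sim W/(8\pi(L-1))$. Since $r=L-2Lv$, we have
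$W=16L^4\int_A|\nabla v|^4$. Also $\pi(L-1)\sim\pi-\capp(A)$, and (a)
follows. \qed

\subsection{Fourier estimates on a long cylinder}
For $n\ge1$ set
\[
h_n(r)=\frac{\cosh nr}{\cosh nL},\qquad \eps_n=n(1-\tanh nL),\qquad
\eps=\eps_1\sim2\ee^{-2L}.
\]
For large $L$ the sequence $\eps_n$ decreases, and
$\sum_{n\ge2}\eps_n\le C\eps^2$. Writing a function $\phi$ on $(-L,L)$ as
$h_n\cdot(\phi/h_n)$ and integrating by parts, we find
\begin{equation}\label{mode0}
\|\phi\|_n^2\ge(n-\eps_n)\big(|\phi(L)|^2+|\phi(-L)|^2\big).
\end{equation}

\begin{prop}\label{boundary}
Fix $M\ge1$, let $L$ be large, and let $\eps\le\alpha\le M\eps$. Every
$g\in H^{1/2}(S^1;S^1)$ satisfies
\[
\alpha x_1^2+\sum_{n\ge2}\eps_nx_n^2-\sum_{n\ge1}z_n^2
\le\alpha y^2+C\eps^2y^2(1-y),
\]
where $C=C(M)$. If $y=1$, equality requires $x_1=1$.
\end{prop}

\begin{proof}
For $0\le\beta\le1/2$, Proposition \ref{schwarz} gives
\begin{equation}\label{beta}
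\beta x_1^2-z_1^2\le\beta y^2+2\beta y(1-y)z_1-\tfrac12z_1^2
\le\beta y^2+2\beta^2y^2(1-y).
\end{equation}
If $y\le1/2$, we use \eqref{beta} with $\beta=\alpha$, together with
$x_n^2\le2y^2+2z_n^2$ for $n\ge2$.

If $y\ge1/2$, we use $\sum_{n\ge2}x_n^2\le y-x_1^2$ to bound the left side
by $(\alpha-\eps_2)x_1^2-z_1^2+\eps_2y$. By \eqref{beta}, this is at most
$\alpha y^2+\eps_2y(1-y)+2\alpha^2y^2(1-y)$, as required. When $y=1$ and
$x_1<1$, it is strictly less than $\alpha$.
\end{proof}

For $u\in\J$ we shall write
\[
K=\int_{-L}^L|u_0'|^2dr,\qquad y(r)=1-|u_0(r)|^2,\qquad y_\pm=y(\pm L).
\]

\subsection{A shrinking hole}
Let $\zeta=\ee^{r-L+i\theta}=G_j(x)$, normalized so that $G_j=G$ at a fixed
point of $\Gamma_0$. By reflection in the unit circle, the maps
$G_j\circ G^{-1}$ extend to univalent functions without zeros on domains
that exhaust $\mathbb C\setminus\{0\}$. They fix a point, so they form a
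normal family by Koebe's theorem. Every limit is a conformal automorphism
of $\mathbb C\setminus\{0\}$ that preserves the punctured disk and fixes a
point of the circle. It is therefore the identity.

Consequently $L\to\infty$, and $G_j^{-1}\to G^{-1}$ in $C^1$ on each ring
$\rho\le|\zeta|\le1$. In particular, the area of the part of $A_j$ where
$|\zeta|<\rho$ is small when $\rho$ is small and $j$ is large.

\medskip\noindent\emph{Lower bound.}
Fix $|a|<1$, and let
$B_a(\zeta)=(\zeta-a)/(1-\bar a\zeta)=\sum b_n\zeta^n$. The harmonic map
$u=b_0+\sum_{n\ge1}b_nh_n(r)\ee^{in\theta}$ lies in $\J$, satisfies
$|u|\le1$, and tends to $B_a(\zeta)$ on each of the above rings. Since
$|b_1|=1-|a|^2$, we have
\[
D[u]\le2\pi-2\pi\eps(1-|a|^2)^2,\qquad
\int_{A_j}(1-|u|^2)^2dx\to(1-|a|^2)^2\Phi(a).
\]
The inequality $E_{\kappa_1}[u]\ge2\pi$ now gives
$\liminf\kappa_1^2/\eps\ge8\pi/\Phi(a)$.

\medskip\noindent\emph{Upper bound.}
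Let $u$ be a minimizer at $\kappa_1$. By \eqref{degree}, \eqref{mode0} and
Proposition \ref{boundary} with $\alpha=\eps$,
\[
D[u]/\pi-2\ge K-(\eps+C\eps^2)(y_+^2+y_-^2).
\]
We have $|y_--y_+|\le2\sqrt{2LK}$, and hence
$y_-^2\le(1+\sqrt\eps)y_+^2+16LK/\sqrt\eps$. As $L\sqrt\eps\to0$, it
follows that
\begin{equation}\label{gain}
\frac{\kappa_1^2}4\int_{A_j}(1-|u|^2)^2dx=2\pi-D[u]
\le2\pi\eps(1+o(1))y_+^2-\frac\pi2K .
\end{equation}
In particular, $K\le C\eps y_+^2$ and $y_-\le2y_+$. Proposition
\ref{collar}(i), applied to the half $\{r<0\}$ with $\ell=L$, then shows
that
\begin{equation}\label{half}
D[u;\{r>0\}]\le\pi+o(y_+^2).
\end{equation}
By \eqref{gain}, it remains to prove that
\begin{equation}\label{claim}
\liminf y_+^{-2}\int_{A_j}(1-|u|^2)^2dx\ge\inf\Phi .
\end{equation}

We may assume that $y_+\to y_\infty$. If $y_\infty=0$, then \eqref{half}
lets us apply Proposition \ref{collar}(ii) in the collar $\{L-1<r<L\}$.
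The left side of \eqref{claim} is then infinite.

Let $y_\infty>0$. Choose $r_j\in(0,L/2)$ with
$\langle|u_\theta(r_j,\cdot)|^2\rangle\le C/L$. Then
$\int_{r>r_j}\Jac u=\pi+o(1)$, and \eqref{half} gives
\[
\frac12\int_{r>r_j}|u_r+iu_\theta|^2=D[u;\{r>r_j\}]-\int_{r>r_j}\Jac u\to0 .
\]
So a subsequence converges, weakly in $H^1$ of each ring
$\rho<|\zeta|<1$, to a bounded holomorphic function $B$. It satisfies
$|B|=1$ on the circle, $D[B]\le\pi$, and $1-|B(0)|^2=y_\infty>0$. An inner
function with finite Dirichlet energy is a Blaschke product of degree
$D[B]/\pi$. Hence $B=\gamma B_a$ with $|\gamma|=1$ and
$1-|a|^2=y_\infty$. Fatou's lemma now yields \eqref{claim}.

Thus $\kappa_1^2/\eps\to8\pi/\inf\Phi$, which is (b). \qed

\section{Proof of Theorem \ref{round}}\label{sround}

\subsection{Annuli with $L$ close to $1$}
Let $L\downarrow1$ and $\kappa=\kappa_1$. We saw in Section \ref{scrit}
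that $\kappa\to\infty$. Comparing $f$ with the constant $1$ in
\eqref{radial}, we get
\[
\int\Big(f'^2+\frac{\kappa^2}2w(1-f^2)^2\Big)dr\le\int(1-f^2)\,dr .
\]
Therefore $f\to1$ in $H^1(-L,L)$, and so uniformly.

Write a minimizer as $u=f\ee^{i\theta}\psi$, a substitution familiar from
\cite{LM,GB}. The equation for $f$ and the boundary condition $|\psi|=1$
give
\[
0\ge E_\kappa[u]-\pi e_\kappa
=\int_{Z_L}f^2\Big(\frac12|\nabla\psi|^2+\psi\times\psi_\theta\Big)
+\frac{\kappa^2}4\int_{Z_L}wf^4(1-|\psi|^2)^2 .
\]
By Proposition \ref{limit}, we may apply \eqref{current} with $\phi=f^2$.
For $L$ close to $1$ the right side is then positive unless $\psi$ is a
constant of modulus one. Thus $u$ is radial and $e_{\kappa_1}=2$, that is,
$\kappa_1=\krad$.

\subsection{Wide annuli}
Let $L$ be large and $0<\kappa\le\krad$. Set
\[
V=\kappa^2w(1-f^2),\quad \nu=\int V\,dr,\quad
\Pi=\frac{\kappa^2}2\int w(1-f^2)^2dr,\quad \delta=2-e_\kappa\ge0 .
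\]
The following facts are derived in the Appendix.

\begin{prop}\label{profile}
As $L\to\infty$ we have $\kappa^2+\nu=O(\eps)$, uniformly in
$\kappa\le\krad$. For $n\ge1$, the solution of
$-\phi_n''+(n^2-V)\phi_n=0$, $\phi_n(\pm L)=1$, is positive, and
\[
\pm\phi_n'(\pm L)=n-\eps_n-a_n^\pm,\qquad
\nu\ge a_1^\pm\ge a_2^\pm\ge\dots\ge0 .
\]
With $a_n=a_n^++a_n^-$ we have
\begin{equation}\label{two}
\nu-\Pi-2\eps=a_1-\delta,\qquad \frac\delta2+a_1-a_2\ge(1+o(1))\eps .
\end{equation}
\end{prop}

Take any $u\in\J$, and let $\mu=\max_ry(r)\in(0,1]$. We apply the
inequality $t^2\ge2qt-q^2$ with $t=1-|u|^2$ and $q=\mu(1-f^2)$. Since
$\langle t\rangle=y(r)-\sum_{n\ne0}|u_n|^2$, we obtain
\[
\frac{E_\kappa[u]}\pi\ge K+\mu\int Vy\,dr-\mu^2\Pi
+\sum_{n\ne0}\Big(\|u_n\|_n^2-\mu\int V|u_n|^2dr\Big).
\]
For $n\ge1$ we have the identity
\begin{equation}\label{mode1}
\|\phi\|_n^2-\int V|\phi|^2=\int\phi_n^2\,|(\phi/\phi_n)'|^2
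+\sum_\pm(n-\eps_n-a_n^\pm)|\phi(\pm L)|^2 .
\end{equation}
We combine \eqref{mode0} and \eqref{mode1} with the weights $1-\mu$ and
$\mu$. The sum over $n\ne0$ is then bounded below by two boundary
contributions. Put $\alpha_\pm=\eps+\mu(a_1^\pm-a_2^\pm)$. By
\eqref{degree}, the monotonicity of $a_n^\pm$ and Proposition
\ref{boundary}, the contribution of $r=\pm L$ is
\begin{align*}
\sum_{n\ge1}(n-\eps_n-\mu a_n^\pm)(x_n^2+z_n^2)
&\ge1-\alpha_\pm x_1^2-\sum_{n\ge2}\eps_nx_n^2+\sum_{n\ge1}z_n^2
-\mu a_2^\pm y_\pm\\
&\ge1-\mu^2(\alpha_\pm+a_2^\pm)-C\eps^2\mu^2(1-y_\pm).
\end{align*}

Next, $|u_0|\le\sqrt{1-\mu}+\sqrt{2LK}$ on $[-L,L]$. It follows that
$1-y_\pm\le2(1-\mu)+4LK$ and that
\begin{align*}
\mu\int V(\mu-y)\,dr&\le\mu\nu\big(2\sqrt{2LK(1-\mu)}+2LK\big)\\
&\le\Big(\frac14+2L\nu\Big)K+8L\nu^2\mu^2(1-\mu).
\end{align*}
Since $\nu=O(\eps)$ and $L\eps\to0$, these estimates add up to
\[
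\frac{E_\kappa[u]}\pi\ge2+\frac K2
+\mu^2\big(\nu-\Pi-2\eps-\mu(a_1-a_2)-a_2\big)-CL\eps^2\mu^2(1-\mu).
\]
By the first relation in \eqref{two}, the long bracket equals
$-\delta+(1-\mu)(a_1-a_2)$. We subtract $e_\kappa=2-\delta$, use
$1-\mu^2\ge\mu^2(1-\mu)$, and apply the second relation in \eqref{two}.
For large $L$ this gives
\begin{equation}\label{final}
\frac{E_\kappa[u]}\pi-e_\kappa
\ge\frac K2+\mu^2(1-\mu)(\delta+a_1-a_2-CL\eps^2)
\ge\frac K2+\frac\eps2\,\mu^2(1-\mu).
\end{equation}
Hence $m_\kappa=\pi e_\kappa$ for all $\kappa\le\krad$, and so
$\kappa_1=\krad$.

If $u$ is a minimizer, \eqref{final} gives $K=0$ and $\mu=1$. Then
$u_0\equiv0$, and equality holds at every step. By Proposition
\ref{boundary}, $x_1=1$ at both ends, so $u_n(\pm L)=0$ for $n\ne1$. By
\eqref{mode1}, each $u_n$ with $n\ne0$ is a multiple of $\phi_{|n|}$. As
$\phi_1=f$, we conclude that $u=\gamma f\ee^{i\theta}$.

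\subsection{The remaining annuli}
The bound $m_\kappa\le\pi e_\kappa$ gives $\krad\le\kappa_1$ for every
$L>1$. Testing \eqref{radial} with $h_1$ and using $w\le h_1^2\le1$, we
find
\begin{equation}\label{htest}
e_\kappa\le2-2\eps+\frac{\kappa^2}2\int_{-\infty}^Lw(1-w)^2dr
=2-2\eps+\frac{\kappa^2}{12}.
\end{equation}
Thus $\krad^2\ge24\eps$, which is bounded below for $L\in[L_0,L_1]$. On
this interval $\kappa_1$ is bounded above by Proposition \ref{limit}.
Therefore $\kappa_1\le C\krad$. \qed

\section{Appendix. Proof of Proposition \ref{profile}}
The function $h_1$ minimizes $\|\cdot\|_1$ among functions equal to $1$ at
$\pm L$, and $\|h_1\|_1^2=2-2\eps$. Therefore
\[
\|f-h_1\|_1^2+\Pi+\delta=2\eps .
\]
In particular, $|f-h_1|\le\sqrt\eps$. So, for fixed $L-r$, both $f^2$ and
$h_1^2$ tend to $t=\ee^{2(r-L)}$ as $L\to\infty$. Since $w\,dr=dt/2$,
dominated convergence gives
\[
\frac\Pi{\kappa^2}\to\frac14\int_0^1(1-t)^2dt=\frac1{12}.
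\]
As $\Pi\le2\eps$, we get $\kappa^2=O(\eps)$ and
$\nu\le\kappa^2/2=O(\eps)$.

For large $L$ we have $0\le V\le\kappa^2<1$. By the maximum principle,
$0<\phi_{n+1}\le\phi_n\le1$, $\phi_1=f$, and
$0\le\phi_2-h_2\le\kappa^2/4$. Let
\[
\sigma_n^\pm(r)=\frac{\sinh n(L\pm r)}{\sinh2nL}.
\]
These functions take values in $[0,1]$, decrease with $n$, and satisfy
$\sigma_n^++\sigma_n^-=h_n$. We multiply the equation
$-(\phi_n-h_n)''+n^2(\phi_n-h_n)=V\phi_n$ by $\sigma_n^\pm$ and integrate
by parts. This yields the formula for $\phi_n'(\pm L)$ with
\[
a_n^\pm=\int V\phi_n\sigma_n^\pm\,dr,
\]
and the stated inequalities for $a_n^\pm$ follow.

Multiplying $-f''+f=Vf$ by $f$ and using $\int Vf^2=\nu-2\Pi$, we obtain
\[
2-\delta=\|f\|_1^2+\Pi=(2-2\eps-a_1)+(\nu-2\Pi)+\Pi .
\]
This is the first relation in \eqref{two}.

Finally, $a_n=\int V\phi_nh_n\,dr$, and dominated convergence gives
\[
\frac{a_1}{\kappa^2}\to\frac12\int_0^1(1-t)t\,dt=\frac1{12},\qquad
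\frac{a_2}{\kappa^2}\to\frac12\int_0^1(1-t)t^2dt=\frac1{24}.
\]
By \eqref{htest}, $\delta/2\ge\eps-\kappa^2/24$. Hence
$\delta/2+a_1-a_2\ge\eps+o(\kappa^2)=(1+o(1))\eps$, which is the second
relation in \eqref{two}. \qed

\end{document}
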